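\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\T{\textup{T}}
\def\pr{\textup{rank}_p\,}
\def\diag{\textup{diag}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}

\begin{document}
\title{Sharp bounds on the order of rational switching matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rational orthogonal matrices are used both to construct cospectral graphs and to show that a graph is determined by its generalized spectrum. Wang, Wang and Yu [Electron. J. Combin., 30 (2023)] reduced the search for mates in a large family of graphs to the existence of a \emph{primitive matrix} of prime level $p$ generated by a given vector. For admissible vectors with no zero entry modulo $p$, they conjectured that such a matrix always exists in dimension at most $8$ and never exists in dimension greater than $2p$.

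We prove this conjecture and extend its second part to all rational orthogonal matrices. If the columns of such a matrix generate a group of order $d$ modulo the integer lattice, then at most $2d$ of them are non-integral. If the level is $\ell\ge 70$, the bound improves to $2\ell\log d/\log \ell$. Both bounds are sharp, and we determine all matrices attaining them. The second bound rests on an inequality for minors obtained from the Binet--Cauchy formula. As a consequence, a Hamming weight computation can certify that a graph is determined by its generalized spectrum.\\

\noindent\textbf{Keywords:} Generalized spectrum; Rational orthogonal matrix; Primitive matrix; Godsil--McKay switching; Coincidence index.\\

\noindent\textbf{Mathematics Subject Classification:} 05C50, 15B10, 11H55
\end{abstract}

\section{Introduction}
Let $G$ be a simple graph on $n$ vertices with adjacency matrix $A=A(G)$, and let $e$ be the all-ones vector. Two graphs are \emph{generalized cospectral} if they are cospectral and so are their complements. A \emph{mate} of $G$ is a graph that is generalized cospectral with $G$ but not isomorphic to it. We say that $G$ is \emph{determined by its generalized spectrum}, or DGS, when it has no mate. The \emph{walk matrix} of $G$ is $W(G)=[e,Ae,\ldots,A^{n-1}e]$.

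An orthogonal matrix $Q$ with $Qe=e$ is called \emph{regular}. The \emph{level} of a rational matrix is the least common denominator of its entries. The following theorem of Johnson and Newman, as refined by Wang and Xu, turns the search for mates into a problem about such matrices.

\begin{theorem}\cite{JN,WX}\label{JNWX}
Graphs $G$ and $H$ are generalized cospectral exactly when $A(H)=Q^\T A(G)Q$ for some regular orthogonal matrix $Q$. If $\det W(G)\neq0$, this matrix is unique and rational.
\end{theorem}

Wang \cite{W17} proved that $G$ is DGS if $2^{-\lfloor n/2\rfloor}\det W(G)$ is odd and square-free. Wang, Wang and Yu \cite{WWY} studied what happens when one square factor is allowed. Their family $\mathcal{F}_n$ consists of the graphs with
\[
2^{-\lfloor n/2\rfloor}\det W(G)=p^2b\quad\text{and}\quad \pr W(G)=n-1,
\]
where $p$ is an odd prime, $b$ is odd, square-free and prime to $p$, and $\textup{rank}_p$ denotes rank over $\mathbb{F}_p$. A regular rational orthogonal matrix $Q$ of level $p$ is \emph{primitive} if $\pr (pQ)=1$. An integral vector $v$ \emph{generates} $Q$ if every column of $pQ$ is a multiple of $v$ modulo $p$.

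\begin{theorem}\cite{WWY}\label{WWYthm}
A graph $G\in\mathcal{F}_n$ has at most one mate up to isomorphism. If it has one, the corresponding matrix $Q$ is primitive of level $p$.
\end{theorem}

It therefore matters which vectors generate primitive matrices. On the basis of experiments, the same authors proposed the following.

\begin{conjecture}\cite[Conjecture 1]{WWY}\label{conj}
Let $p$ be an odd prime. Suppose that $v\in\Z^n$ has no entry divisible by $p$ and that $v^\T e\equiv v^\T v\equiv0\pmod p$.

\noindent\textup{(i)} If $n\le 8$, then $v$ generates a primitive matrix.

\noindent\textup{(ii)} If $n\ge 2p+1$, then $v$ generates no primitive matrix.
\end{conjecture}

Part (ii) is a case of a more general question: how many coordinates can a rational orthogonal matrix with prescribed denominators mix? For level $2$ there is a complete classification, going back to Chan, Rodger and Seberry \cite{CRS}; see Abiad and Haemers \cite{AH}. For level $p$ and $\pr(pQ)=t$, each column has at most $p^2$ nonzero entries, which gives the upper bound $p^2t$. Direct sums of the switching matrices of Godsil and McKay \cite{GM}, or of Wang, Qiu and Hu \cite{WQH}, reach only $2pt$. Recent work bounds the levels that can occur for a given graph \cite{WLW} and excludes mates of random graphs \cite{Xiang,Zhao}. To our knowledge, the gap between $2pt$ and $p^2t$ has remained open, even for $t=1$.

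We show that the classical switching matrices are extremal. Let $s$ be the number of non-integral columns of a rational orthogonal matrix, and let $d$ be the order of the group that they generate modulo $\Z^n$. Our first main result, Theorem~\ref{mainindex} in Sec.~3, gives
\[
s\le 2d
\]
with no restriction on the level. Conjecture~\ref{conj} is settled in the same section. Our second main result, Theorem~\ref{mainlevel} in Sec.~4, gives
\[
s\le 2\ell\,\frac{\log d}{\log \ell}
\]
for every level $\ell\ge70$. In particular, $2pt$ is the exact maximum for all $t$ when $p\ge71$. Sec.~4 also contains the consequences for graphs. We prove Theorem~\ref{mainlevel} in Sec.~5 and close with examples.

\section{Preliminaries}
We first record three classical results. For a matrix $U$, let $U_K$ be the submatrix formed by the rows indexed by $K$. The standard unit vectors are $\varepsilon_1,\ldots,\varepsilon_n$, the all-ones matrix is $J$, and logarithms are natural.

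\begin{lemma}[Binet--Cauchy]\cite{HJ}\label{BC}
If $U$ and $V$ are $n\times t$ matrices, then $\det U^\T V=\sum_K\det U_K\det V_K$, where $K$ runs over the $t$-subsets of $\{1,\ldots,n\}$.
\end{lemma}

\begin{lemma}[Hadamard]\cite{HJ}\label{Had}
The absolute value of a real determinant is at most the product of the lengths of its rows.
\end{lemma}

\begin{lemma}\cite{Kneser}\label{Kn}
Let $L$ be a positive definite integral unimodular lattice of rank at most $8$. If $L$ contains a vector of odd squared length, then $L$ has an orthonormal basis.
\end{lemma}

For a rational $n\times N$ matrix $X$, let $\Gamma(X)$ be the subgroup of $\mathbb{Q}^n/\Z^n$ generated by its columns. We call $d(X)=|\Gamma(X)|$ the \emph{index} of $X$. For an orthogonal matrix $Q$ this is the coincidence index $[\Z^n:\Z^n\cap Q\Z^n]$ of crystallography; see \cite{Baake}. If $X$ has prime level $p$, then
\begin{equation}\label{primeindex}
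d(X)=p^{\,\pr(pX)}.
\end{equation}

\begin{lemma}\label{minors}
Every minor of a rational matrix $X$ is an integer multiple of $1/d(X)$.
\end{lemma}
\begin{proof}
Apply the Smith normal form to the lattices $\Z^n\subset\Z^n+X\Z^N$. This gives $X=U\diag(1/d_1,\ldots,1/d_n)V$, where $U$ and $V$ are integral and the $d_i$ are positive integers with product $d(X)$. Now expand a minor of this product by Lemma~\ref{BC}.
\end{proof}

We also need an elementary estimate.

\begin{lemma}\label{squares}
Let $t_1,\ldots,t_a$ be positive integers, no value occurring more than $b$ times. Then
\[
t_1^2+\cdots+t_a^2\ge \frac{a^3}{3b^2}+\frac{a^2}{2b}+\frac a6.
\]
\end{lemma}
\begin{proof}
For $a=jb$, both the least possible sum and the right-hand side equal $b(1^2+\cdots+j^2)$. Between consecutive multiples of $b$, the former is linear in $a$ and the latter is convex.
\end{proof}

\section{Matrices of a given index}
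Our proofs proceed by deleting columns, so we allow rectangular matrices.

\begin{definition}
A \emph{frame} is a rational matrix with orthonormal columns, none of which is integral. The frame with no columns is allowed and has index $1$. Two frames are \emph{equivalent} if one arises from the other by permuting or negating rows and columns and by inserting or deleting zero rows. The \emph{denominator} of a row is the least common denominator of its entries.
\end{definition}

Equivalence preserves the index and the level. All entries of a frame lie in $(-1,1)$, and all rows have length at most $1$.

For a rational orthogonal matrix $Q$, let $s(Q)$ be the number of non-integral columns. These columns form a frame of index $d(Q)$. The other columns are signed standard unit vectors. Hence $Q$ becomes $Q_0\oplus I$ after signed permutations of rows and columns, where $Q_0$ is a square frame of order $s(Q)$. In particular, $Q$ also has exactly $s(Q)$ non-integral rows.

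The basic example of a frame is
\[
R_d=I_{2d}-\frac1dJ\qquad(d\ge2).
\]
It is orthogonal, and both its level and its index equal $d$. The matrix $-R_d$ is the Godsil--McKay switching matrix on $2d$ vertices.

\begin{fact}\label{basic}
Let $X$ be a frame of index $d$.

\noindent\textup{(i)} Suppose that row $i$ is nonzero and has denominator $k$. Then $k\ge2$, and the kernel of the $i$-th coordinate on $\Gamma(X)$ has order $d/k$. The columns that vanish in row $i$ form a frame whose index divides $d/k$.

\noindent\textup{(ii)} Split the columns of $X$ into frames $X'$ and $X''$. If $X'$ is equivalent to a square matrix, then $X$ is equivalent to $X'\oplus X''$ and $d=d(X')d(X'')$.
\end{fact}

Indeed, in (i) the $i$-th coordinate maps $\Gamma(X)$ onto $\frac1k\Z/\Z$. In (ii) the columns of $X'$ span a coordinate subspace, and the columns of $X''$ are orthogonal to it.

We put two columns $x,x'$ of a frame in the same \emph{class} if $x\equiv\pm x'\pmod{\Z^n}$. A class is \emph{half-integral} if $2x\in\Z^n$ for its columns $x$. Large classes have a rigid shape.

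\begin{proposition}\label{shape}
Let $C$ be a class of $m$ columns in a frame $X$. Suppose that $m\ge5$, or that $C$ is half-integral and $m\ge3$. After passing to an equivalent frame, the following hold for some vector $y$ and some $\rho\in(0,1)$.

\noindent\textup{(i)} The columns of $C$ are $\varepsilon_1-y,\ldots,\varepsilon_m-y$, where $y_1=\cdots=y_m=\rho$ and $y^\T y=2\rho$. If $C$ is half-integral, then $m\le4$ and $\rho=1/2$.

\noindent\textup{(ii)} The first entries $x_1$ of the columns $x\notin C$ satisfy $\sum_{x\notin C}x_1^2\le 2\rho-m\rho^2$.
\end{proposition}
\begin{proof}
Suppose first that $C$ is half-integral. Each of its columns has four entries $\pm1/2$, and all of them use the same four rows. Three or four orthogonal $\pm1$ vectors of length four are columns of a Hadamard matrix, which is unique up to signed permutations of rows and columns. So $C$ may be taken to consist of columns of $R_2$, and (i) holds.

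Now let $m\ge5$. After negating columns, the members $x^{(1)},\ldots,x^{(m)}$ of $C$ are congruent modulo $\Z^n$. In each coordinate they take at most two values, which differ by $1$. Any two of them are at squared distance $2$, so they differ in exactly two coordinates.

For $j\ge2$, let $D_j$ be the set of coordinates in which $x^{(j)}$ differs from $x^{(1)}$. The sets $D_j$ have size two, and so do their pairwise symmetric differences. Four or more distinct, pairwise intersecting $2$-sets have a common element. We may therefore assume that $D_j=\{1,j\}$. Let $-y$ be obtained from $x^{(1)}$ by changing its first entry to the other value. Then $x^{(j)}=\pm\varepsilon_j-y$ for all $j$, and negating rows makes all these signs positive. Since $x^{(j)}$ is a unit vector, $y^\T y=2y_j$ for $j\le m$. The common value $\rho$ of these $y_j$ is positive because $y\ne0$, and it is less than $1$ because $-\rho$ is an entry of $x^{(2)}$. This proves (i).

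A column $x\notin C$ is orthogonal to each $\varepsilon_j-y$, so $x_1=\cdots=x_m$. Bessel's inequality for the vector $\varepsilon_1+\cdots+\varepsilon_m$ and the columns of $X$ reads
\[
m(1-m\rho)^2+m^2\sum_{x\notin C}x_1^2\le m,
\]
which is (ii).
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{mainindex}
A frame of index $d$ has at most $2d$ columns. Equality holds if and only if it is equivalent to $R_d$, or $d=4$ and it is equivalent to $R_2\oplus R_2$. In particular, $s(Q)\le2d(Q)$ for every rational orthogonal matrix $Q$.
\end{theorem}
\begin{proof}
The listed frames attain equality. For the rest we use induction on $d$. Let $X$ be a frame of index $d$ with $N$ columns. If $d=1$, then $N=0$, so assume $d\ge2$.

Each class corresponds to a set $\{g,-g\}$ of nonzero elements of $\Gamma(X)$, and this set is a singleton exactly when the class is half-integral. If no class satisfies the hypothesis of Proposition~\ref{shape}, then $N\le2(d-1)$ and we are done.

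Otherwise, let $c$ be the largest size of a class. If $c\ge5$, let $C$ be a class of size $m=c$. If $c\le4$, let $C$ be a half-integral class of size $m\in\{3,4\}$. Normalize $C$ as in Proposition~\ref{shape}. Let $k$ be the denominator of the first row, and put $h=d/k$ and $r=k\rho$. These are positive integers.

Suppose that $a$ columns outside $C$ have a nonzero first entry, and write the absolute values of these entries as $t_1/k,\ldots,t_a/k$. Proposition~\ref{shape}(ii) gives
\begin{equation}\label{budget}
a\le\sum_{i=1}^a t_i^2\le 2kr-mr^2\le\frac{k^2}{m}.
\end{equation}
By Fact~\ref{basic}(i), exactly $h$ elements of $\Gamma(X)$ have a given first coordinate in $\frac1k\Z/\Z$. Hence the columns with a given value of $t_i$ belong to at most $h$ classes, and Lemma~\ref{squares} applies with $b=hc$.

Let $X'$ be the frame of columns with first entry zero, and let $N'$ be their number. By Fact~\ref{basic}(i) and induction,
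\begin{equation}\label{count}
N=m+a+N',\qquad N'\le2h,\qquad N'=0\ \text{ if }h=1.
\end{equation}

\noindent\textbf{Case 1}: $r=1$.

By (\ref{budget}) we have $m+a\le2k$. If $h=1$, this says $N\le2d$. In the case of equality every $t_i$ is $1$. The first coordinate is injective on $\Gamma(X)$, so a column with first entry $\pm1/k$ belongs to $C$. Thus $a=0$ and $m=2d$. Then $y^\T y=2/d=m\rho^2$, so $y$ has no other nonzero entries and $X$ is equivalent to $R_d$.

If $h\ge2$, then $N\le2k+2h\le2kh$. Equality requires $k=h=2$ and $N'=4$. By induction $X'$ is then equivalent to $R_2$. By Fact~\ref{basic}(ii), the other four columns have index $2$, so they too form a copy of $R_2$, and $X$ is equivalent to $R_2\oplus R_2$.

\smallskip
\noindent\textbf{Case 2}: $r\ge2$ and $m=c\ge5$.

From (\ref{budget}) we get $m\le2k/r\le k$, so $k\ge5$. Lemma~\ref{squares} and (\ref{budget}) give
\begin{equation}\label{cubic}
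\frac{a^3}{3h^2m}+\frac{a^2}{2h}+\frac{am}{6}\le k^2.
\end{equation}
If $h\ge2$, then $a\le k\sqrt{2h}\le kh$. Hence $N\le k+kh+2h<2kh$, because $(k-2)(h-1)>2$.

Let $h=1$, and suppose that $N\ge2k$. Then $a\ge k$, so the left-hand side of (\ref{cubic}) is at least
\[
\frac{k^3}{3m}+\frac{k^2}{2}+\frac{km}{6}=k^2+\frac{k(k-m)(2k-m)}{6m}.
\]
This forces $m=k$ and hence $r=2$. But then (\ref{budget}) gives $a=0$, a contradiction. So $N<2d$ in this case.

\smallskip
\noindent\textbf{Case 3}: $r\ge2$ and $c\le4$.

Here $\rho=1/2$, so $k=2r\ge4$. If $m=4$, then (\ref{budget}) gives $a=0$, and $N\le4+2h<2kh$ by (\ref{count}).

Let $m=3$. Then $\sum t_i^2\le k^2/4$, and Lemma~\ref{squares} with $b=4h$ gives $a\le k\sqrt{2h}$. If $h\ge2$, we obtain $N\le3+kh+2h<2kh$. If $h=1$ and $k\ge6$, we obtain $N\le3+\sqrt2\,k<2k$. If $h=1$ and $k=4$, then $a\le4$ and $N\le7$. So again $N<2d$, and the proof is complete.
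\end{proof}

Part (ii) of the conjecture is now immediate. For part (i) we use Kneser's neighbouring lattices \cite{Kneser}.

\begin{corollary}\label{conjtrue}
Conjecture~\ref{conj} is true.
\end{corollary}
\begin{proof}
For (ii), suppose that $v$ generates a primitive matrix $Q$. Some column of $pQ$ is a nonzero multiple of $v$ modulo $p$, so no row of $Q$ is integral and $s(Q)=n$. By (\ref{primeindex}) we have $d(Q)=p$. Theorem~\ref{mainindex} gives $n\le2p$.

For (i), note that $p\nmid2v_1$. After adding a suitable multiple of $p\varepsilon_1$ to $v$, we may assume that $p^2\mid v^\T v$. Put
\[
M=\{x\in\Z^n\colon x^\T v\equiv0\pmod p\},\qquad L=M+\Z\,\frac vp.
\]
The lattice $L$ is integral, and $M$ has index $p$ in both $\Z^n$ and $L$. Hence $L$ is unimodular. It contains $p\varepsilon_1$, so by Lemma~\ref{Kn} it has an orthonormal basis $q_1,\ldots,q_n$.

Since $e\in M$, each $q_j^\T e$ is an integer. It is odd, because $pq_j$ is integral and $(pq_j)^\T e\equiv(pq_j)^\T(pq_j)=p^2\pmod2$. As $\sum_j(q_j^\T e)^2=n$, all these integers are $\pm1$. After changing signs they are all $1$, and then $Q=[q_1,\ldots,q_n]$ is regular. Every column of $pQ$ is a multiple of $v$ modulo $p$, and $Q$ is not integral because $v/p\in L$. Thus $Q$ is a primitive matrix generated by $v$.
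\end{proof}

\section{A sharper bound for matrices of a given level}
Theorem~\ref{mainindex} is best possible for every $d\ge2$, but it is weak when the index is much larger than the level. For level $p$ and $\pr(pQ)=t$ it gives $2p^t$. The next theorem has the correct dependence on both parameters.

\begin{theorem}\label{mainlevel}
Let $\ell\ge70$ be an integer. A frame with $N$ columns, index $d$ and level at most $\ell$ satisfies
\begin{equation}\label{levelbound}
N\le2\ell\,\frac{\log d}{\log\ell}.
\end{equation}
Equality holds if and only if the frame is equivalent to a direct sum of copies of $R_\ell$, the empty sum included.
\end{theorem}

\begin{remark}
For levels below $70$, the theorem applies with $\ell=70$ and gives $N\le33\log d$. We do not know whether (\ref{levelbound}) holds for all frames of level $\ell$ when $3\le\ell\le69$. For $d=\ell$ it does, by Theorem~\ref{mainindex}.
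\end{remark}

The proof occupies the next section. Here we record what the two theorems say about graphs.

\begin{corollary}\label{graphs}
Let $G$ and $H$ be graphs with $A(H)=Q^\T A(G)Q$, where $Q$ is a regular rational orthogonal matrix of level $\ell$ and index $d$.

\noindent\textup{(i)} The graphs become isomorphic after at most $2d$ vertices are deleted from each. If $\ell\ge70$, then at most $2\ell\log d/\log\ell$ vertices suffice.

\noindent\textup{(ii)} Suppose that $\ell=p$ is prime, and put $t=\pr(pQ)$. If $t=1$ or $p\ge71$, then the nullspace of $W^\T(G)$ over $\mathbb{F}_p$ contains a $t$-dimensional subspace supported on at most $2pt$ coordinates.
\end{corollary}
\begin{proof}
As $Q$ is regular, its integral columns are standard unit vectors. If columns $j$ and $j'$ are $\varepsilon_i$ and $\varepsilon_{i'}$, then $A(H)_{jj'}=A(G)_{ii'}$. So $G$ and $H$ have isomorphic induced subgraphs of order $n-s(Q)$, and (i) follows from Theorems~\ref{mainindex} and~\ref{mainlevel}.

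The matrix $W^\T(G)Q=W^\T(H)$ is integral. Hence the column space of $pQ$ over $\mathbb{F}_p$ lies in the nullspace of $W^\T(G)$. This space has dimension $t$ and is supported on the $s(Q)$ non-integral rows of $Q$. By (\ref{primeindex}) and the same two theorems, $s(Q)\le2pt$.
\end{proof}

Together with Theorem~\ref{WWYthm}, part (ii) yields the following test.

\begin{corollary}\label{test}
Let $G\in\mathcal{F}_n$, with associated prime $p$. If a solution of $W^\T(G)z\equiv0\pmod p$ has more than $2p$ entries that are nonzero modulo $p$, then $G$ is DGS.
\end{corollary}

\section{Proof of Theorem~\ref{mainlevel}}
Call a nonzero row of a frame \emph{sparse} if it has at most $2k$ nonzero entries, where $k$ is its denominator. A sparse row allows an induction step. If there is none, we find a very small nonzero minor and apply Lemma~\ref{minors}.

For $0\le x\le1$, put
\[
\varphi(x)=-x\log x,\qquad\psi(x)=\min\Bigl\{\varphi(x),\frac{1-x}{2}\Bigr\},
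\]
with $\varphi(0)=0$. Both functions are concave and nonnegative, and both vanish at $0$ and $1$. Since $\varphi(1/3)>1/3$, concavity gives $\psi(x)=(1-x)/2$ for $1/3\le x\le1$.

\subsection{An inequality for minors}
The first lemma comes from the determinantal case of an entropy inequality of Anari, Oveis Gharan and Vinzant \cite{AOV}. This case has a short direct proof.

\begin{lemma}\label{oneside}
Let $U$ be a real $n\times t$ matrix with orthonormal columns, and let $u_i$ be the squared length of its $i$-th row. Then there is a $t$-set $K$ such that $\det U_K\ne0$ and
\[
-\log\bigl((\det U_K)^2\bigr)\ge\sum_i\varphi(u_i).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{BC}, the numbers $(\det U_K)^2$ form a probability distribution on the $t$-sets. Let $w$ be the $i$-th row of $U$. Applying Lemma~\ref{BC} with this row deleted, we see that $i\notin K$ has probability $\det(I_t-w^\T w)=1-u_i$. By Lemma~\ref{Had}, $(\det U_K)^2\le\prod_{i\in K}u_i$. So the mean of $-\log((\det U_K)^2)$ is at least $\sum_i\varphi(u_i)$, and some $K$ of positive probability has the required property.
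\end{proof}

We need a version in which rows and columns both contribute.

\begin{proposition}\label{twoside}
Let $M$ be a submatrix of a frame of index $d$. Let $a_i$ and $b_j$ be the squared lengths of the rows and the columns of $M$, respectively. Then
\begin{equation}\label{key}
2\log d\ge\sum_i\psi(a_i)+\sum_j\psi(b_j).
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $M$ has rank $t\ge1$. Its spectral norm is at most $1$. Thus $M=U\diag(\sigma_1,\ldots,\sigma_t)V^\T$, where $U$ and $V$ have $t$ orthonormal columns and $0<\sigma_\nu\le1$. Let $u_i$ and $v_j$ be the squared row lengths of $U$ and $V$. Then $a_i\le u_i\le1$, $b_j\le v_j\le1$, and
\begin{equation}\label{defect}
\sum_i(u_i-a_i)=\sum_j(v_j-b_j)=\sum_\nu(1-\sigma_\nu^2)\le-\sum_\nu\log\sigma_\nu^2.
\end{equation}
Choose sets $K$ for $U$ and $K'$ for $V$ by Lemma~\ref{oneside}. The minor of $M$ with rows $K$ and columns $K'$ is
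\[
\Delta=\sigma_1\cdots\sigma_t\det U_K\det V_{K'}\ne0.
\]
Lemma~\ref{minors} gives $|\Delta|\ge1/d$. Using (\ref{defect}), we obtain
\[
2\log d\ge-\log\Delta^2\ge\sum_i\Bigl(\varphi(u_i)+\frac{u_i-a_i}{2}\Bigr)+\sum_j\Bigl(\varphi(v_j)+\frac{v_j-b_j}{2}\Bigr).
\]
For fixed $a$, the function $\varphi(u)+(u-a)/2$ is concave on $[a,1]$. Its values at the endpoints are $\varphi(a)$ and $(1-a)/2$, so it is at least $\psi(a)$. This proves (\ref{key}).
\end{proof}

\subsection{The case of no sparse row}
We apply Proposition~\ref{twoside} to a random submatrix.

\begin{lemma}\label{coins}
Let $w_1,\ldots,w_m$ be nonnegative numbers with sum $w\le1$. Let $Z$ be the random sum that includes each $w_i$ independently with probability $1/2$.

\noindent\textup{(i)} $\E\,\psi(Z)\ge\psi(w)/2$.

\noindent\textup{(ii)} If $w=1$ and all $w_i\le1/2$, then $\E\,\psi(Z)\ge1/8$.
\end{lemma}
\begin{proof}
A concave function $f$ on $[0,w]$ lies above its chord, and $\E Z=w/2$. Hence
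\begin{equation}\label{chord}
\E f(Z)\ge\frac{f(0)+f(w)}2,
\end{equation}
which gives (i).

For (ii), split the numbers into two groups with sums $w'$ and $1-w'$ in $[1/3,2/3]$. This is possible: take a single $w_i\ge1/3$ if there is one, and otherwise add numbers until the sum first reaches $1/3$. Applying (\ref{chord}) to the two groups in turn gives
\[
\E\,\psi(Z)\ge\frac{\psi(0)+\psi(w')+\psi(1-w')+\psi(1)}4=\frac18.\qedhere
\]
\end{proof}

\begin{proposition}\label{dense}
Let $X$ be a frame with $N\ge1$ columns, index $d$ and level at most $\ell$, where $\ell\ge70$. If $X$ has no sparse row, then $N<2\ell\log d/\log\ell$.
\end{proposition}
\begin{proof}
Call an entry $x$ of $X$ \emph{dominant} if $x^2>1/2$. Each row and each column contains at most one dominant entry.

Select the columns independently, each with probability $1/2$. Select a row containing a dominant entry exactly when the column of that entry is not selected. Select each remaining row by its own independent fair coin. Let $M$ be the submatrix on the selected rows and columns. Then $M$ contains no dominant entry. Given that a column is selected, its nondominant entries appear in $M$ independently with probability $1/2$, and the same holds for a row.

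We bound the expected contributions to the right-hand side of (\ref{key}), where an unselected row or column contributes $0$. By Lemma~\ref{coins}(ii), a column without a dominant entry contributes at least
\[
\frac12\cdot\frac18=\frac1{16}>\frac{\log70}{70}\ge\frac{\log\ell}{\ell}.
\]

Now consider a dominant entry $x$. Let $k\le\ell$ be the denominator of its row. Let $\alpha$ be the sum of the squares of the other entries in this row, and let $\beta=1-x^2$ be the corresponding sum in its column. The row is not sparse, so it has at least $2k$ other nonzero entries and $\alpha\ge2/k$. It follows that $x^2\le1-2/k<(1-1/k)^2$. Since $kx$ is an integer, $|x|\le1-2/k\le1-2/\ell$. Therefore
\[
\frac2\ell\le\alpha\le\frac12,\qquad\frac{3.9}{\ell}\le\frac4\ell-\frac4{\ell^2}\le\beta\le\frac12.
\]
On $[0,3.9/70]$ we have $\psi=\varphi<1/4=\psi(1/2)$. By concavity, $\psi(\alpha)\ge\varphi(2/\ell)$ and $\psi(\beta)\ge\varphi(3.9/\ell)$. Lemma~\ref{coins}(i) now shows that the row and the column of $x$ together contribute at least
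\[
\frac{\varphi(2/\ell)+\varphi(3.9/\ell)}4=\frac{5.9\log\ell-2\log2-3.9\log3.9}{4\ell}>\frac{\log\ell}{\ell}.
\]
The last step uses $2\log2+3.9\log3.9<7<1.9\log70$.

Distinct dominant entries lie in distinct rows, and all other contributions are nonnegative. Taking expectations in (\ref{key}) gives $2\log d>N\log\ell/\ell$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainlevel}]
A direct sum of $t$ copies of $R_\ell$ has $2\ell t$ columns and index $\ell^t$, so it attains equality. For the rest we use induction on $N$, the case $N=0$ being trivial. Let $X$ be a frame as in the theorem. By Proposition~\ref{dense}, we may assume that it has a sparse row, with denominator $k$ say.

Let $X'$ consist of the columns that vanish in this row, and let $X''$ consist of the others. By Fact~\ref{basic}(i) and induction,
\[
N\le2k+2\ell\,\frac{\log d(X')}{\log\ell}\le2k+2\ell\,\frac{\log(d/k)}{\log\ell}\le2\ell\,\frac{\log d}{\log\ell}.
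\]
The last step holds because $k/\log k\le\ell/\log\ell$ for $2\le k\le\ell$, with equality only if $k=\ell$.

Suppose that equality holds in (\ref{levelbound}). Then $k=\ell$, the frame $X''$ has $2\ell$ columns, and $d(X')=d/\ell$. Moreover, $X'$ attains equality, so by induction it is equivalent to a direct sum of copies of $R_\ell$. Fact~\ref{basic}(ii) shows that $X$ is equivalent to $X'\oplus X''$ and that $d(X'')=\ell$. By Theorem~\ref{mainindex}, $X''$ is equivalent to $R_\ell$. This completes the proof.
\end{proof}

\section{Some examples}
The first two examples show that neither threshold in Conjecture~\ref{conj} can be improved.

\begin{example}
Let $p$ be an odd prime and $n=2p$, and let $u$ have $p$ entries $1$ and $p$ entries $-1$. The vectors $e$ and $u$ generate the primitive matrices
\[
\frac1pJ-I\qquad\text{and}\qquad I-\frac1puu^\T,
\]
which are the switching matrices of \cite{GM} and \cite{WQH}, respectively.

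Up to permutations of rows and columns, these are the only primitive matrices $Q$ of order $2p$ with $s(Q)=2p$. Indeed, Theorem~\ref{mainindex} gives $Q=(I-ww^\T/p)P$, where $w$ is a $\pm1$ vector and $P$ is a signed permutation matrix. Regularity says that $Pe=e-(w^\T e/p)w$. This is a $\pm1$ vector only if $w^\T e=0$ or $w=\pm e$. In the first case $P$ is a permutation matrix, and in the second case $-P$ is.
\end{example}

\begin{example}
Let $p=5$, $n=9$ and $v=(1,1,1,1,-1,-1,-1,2,2)^\T$. Then $v^\T e=5$ and $v^\T v=15$, so $v$ satisfies the assumptions of Conjecture~\ref{conj}, and $n<2p$.

Suppose that $v$ generates a primitive matrix $Q$. Then $s(Q)=9$, so up to sign each column of $5Q$ is congruent to $v$ or $2v$ modulo $5$ and has squared length $25$. Every vector congruent to $2v$ has squared length at least $7\cdot4+2=30$. The only vector of squared length $25$ congruent to $v$ is $(1,1,1,1,-1,-1,-1,-3,-3)^\T$. So there are not nine orthogonal columns, and $v$ generates no primitive matrix.
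\end{example}

\begin{example}
Let $Q$ be a rational orthogonal matrix of level $p=71$ with $\pr(pQ)=3$. Counting the nonzero entries in three columns that span the column space of $pQ$ modulo $p$ gives $s(Q)\le3\cdot71^2=15123$. Theorem~\ref{mainlevel} gives $s(Q)\le426$. This value is attained by the direct sum of three Godsil--McKay matrices of order $142$.
\end{example}

\end{document}
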